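\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Gw}{\hat{\mathbf{G}}_w}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of Asymptotic Normality\\ for Multivariate $f$-Divergence Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on an $f$-divergence requires the limiting distribution of its estimator. Moon and Hero gave a central limit theorem for a weighted ensemble of $k$-nearest neighbor ($k$-nn) plug-in estimators, based on a long analysis of mixed moments. We give a short, self-contained proof. Each $k$-nn density estimate is replaced by the number of sample points in a fixed ball, and an elementary variance inequality shows that the errors are negligible after averaging over space. What remains is a sum of independent variables. The same inequality also handles equal densities, which the original proof does not reach. We show that the theorem needs a nondegeneracy condition that was not stated. The condition we use holds for all the usual smooth divergences and every admissible pair of densities.
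\end{abstract}

\section{Introduction}

This paper gives a simple proof of the central limit theorem of Moon and Hero~\cite[Theorem 2]{MH} for their ensemble estimator of $f$-divergence. The $f$-divergences~\cite{Cs} include the Kullback--Leibler, Hellinger and $\chi^2$ divergences and the Chernoff coefficients that bound the Bayes error. The estimator, introduced in~\cite{MHisit} after work on entropy~\cite{SWH}, combines $k$-nn plug-in estimators with weights chosen to reduce bias.

Confidence intervals and tests require its distribution as well. The difficulty is that all of its summands are computed from the same reference samples. However, each summand depends essentially only on the points in a small ball. We show that such local terms satisfy, up to a constant, the same variance bound as independent terms. It then suffices to linearize the estimator at one location at a time, and no covariance between two locations has to be computed.

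\subsection{Related Work}

Moon and Hero~\cite{MH} use a limit theorem for interchangeable variables from Sricharan et al.~\cite{SRH}. To apply it they bound the covariances of the summands and of their squares. This involves products of up to eight density errors, moment bounds imported from~\cite{SWH}, and a comparison of $k$-nn and kernel estimates. The covariances are then divided by the variance of one summand, so the argument needs that variance to stay away from zero. It does not when the densities are equal. Moon et al.~\cite{MSH} take the same route for a leave-one-out estimator.

For kernel estimators, Moon et al.~\cite{MSGH} give a shorter argument that uses the Efron--Stein inequality to discard everything except an average over the evaluation points. That reduction is unavailable here, because the reference samples contribute to the leading variance (Eq.~\ref{eq:var}). Berrett and Samworth~\cite{BS} prove asymptotic normality of weighted $k$-nn estimators for a much wider class of densities, using Poissonization and dependency graphs. Their theorem requires $k^4\log^8M=o(M)$ for sample size $M$, and a nonzero limiting variance. It therefore covers neither $k\asymp\sqrt M$ nor equal densities. Shi et al.~\cite{SBP} obtain normal approximations for geometric statistics from stabilization theory.

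Our proof uses none of these results, but it borrows several classical ideas. The linearization is Bahadur's representation of a quantile~\cite{Ba}, and the reduction to an independent sum follows H\'ajek~\cite{Ha}. Lemma~\ref{lem:var} adapts the martingale proof of the Efron--Stein inequality~\cite{ES} and is related to the tensorization of maximal correlation~\cite{Wi}. Lemma~\ref{lem:clt} follows the strategy of Janson~\cite{Ja} for $m$-dependent sums. The only outside results we need are Bernstein's inequality, Lindeberg's theorem and, for equal densities, the martingale central limit theorem.

Random quantities are set in bold. Constants $c,C>0$ do not depend on the sample sizes or on the location $x$, and $M$ is taken large throughout. We write $\Ot(u)$ for a quantity that is \emph{always} at most $Cu\log^CM$ in absolute value. We write $\mathbf A\doteq\mathbf B$ if $\E(\mathbf A-\mathbf B)^2=O(M^{-q})$ for every $q$, uniformly in $x$. The open ball of center $x$ and radius $\rho$ is $B(x,\rho)$.

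\section{The Divergence Estimator}

Let $f_1,f_2$ be densities on $\cS=[a,b]^d$ with laws $F_1,F_2$, and let $L=f_1/f_2$. The quantity to be estimated is
\[
G(f_1,f_2)=\int g(L)\,dF_2 .
\]
There are three independent i.i.d.\ samples. The first \emph{reference sample} $\mathbf Y_1,\dots,\mathbf Y_{M_1}$ is drawn from $F_1$. The second reference sample $\mathbf X_{N+1},\dots,\mathbf X_{N+M_2}$ and the \emph{evaluation points} $\mathbf X_1,\dots,\mathbf X_N$ are drawn from $F_2$. The sizes $M_1,M_2,N$ are all of order $M$.

Fix a finite set $\bar l$ of positive numbers, and for $l\in\bar l$ let $k(l)$ be $l\sqrt M$ rounded to an integer. Let $\hat{\mathbf v}_{i,l}(x)$ be the volume of the smallest closed ball centered at $x$ that contains $k(l)$ points of reference sample $i$. With $t_{i,l}=k(l)/M_i$, the $k$-nn density estimate~\cite{LQ} is $\hat{\mathbf f}_{i,l}(x)=t_{i,l}/\hat{\mathbf v}_{i,l}(x)$. The ensemble estimator is
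\[
\Gw=\frac1N\sum_{j=1}^N\mathbf h(\mathbf X_j),\qquad
\mathbf h(x)=\sum_{l\in\bar l}w(l)\,g\!\left(\frac{\hat{\mathbf f}_{1,l}(x)}{\hat{\mathbf f}_{2,l}(x)}\right).
\]
The weights sum to one. They may be negative and may depend on $M$, as long as they stay bounded. This includes both choices of weights in~\cite{MH}.

We work under the assumptions $(\mathcal A.0)$--$(\mathcal A.5)$ of~\cite{MH}. Appendix~\ref{app:ass} derives the following consequences, which are all that we use:
\begin{itemize}
\item $f_1$ and $f_2$ are Lipschitz on $\cS$, and $0<\epsilon_0\le f_i\le\epsilon_\infty<\infty$ there.
\item $g''$ is locally Lipschitz on $(0,\infty)$, and $|g(s)|\le C(s^p+s^{-p})$ for some positive integer $p$.
\end{itemize}

\section{Asymptotic Normality of the Estimator}

\begin{thm}\label{thm:main}
Under the assumptions above, $\E\Gw\to G(f_1,f_2)$ and $\Var\Gw=O(1/M)$. Suppose that at least one of the following holds:
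\begin{enumerate}
\item[(a)] $g(L(x))$ is not constant on $\cS$;
\item[(b)] $g'(1)\ne0$ or $g''(1)\ne0$.
\end{enumerate}
Then, with $\Phi$ the standard normal distribution function, for every real $u$,
\[
\lim_{M\to\infty}\Pr\left(\frac{\Gw-\E\Gw}{\sqrt{\Var\Gw}}\le u\right)=\Phi(u).
\]
\end{thm}

The statement in~\cite{MH} has neither (a) nor (b), and in that form it is false (Section~\ref{sec:counter}). Condition (a) is what the proof in~\cite{MH} needs. Condition (b) places no restriction on the densities.

\subsection{Proof Outline of Theorem~\ref{thm:main}}\label{sec:outline}

We state two lemmas, which are proved in Appendix~\ref{app:lem}, and deduce case (a) in full. List all sample points as $\mathbf Z_1,\dots,\mathbf Z_n$. A function of these points is \emph{local to} a set $A$ if its value does not change when a point outside $A$ is moved to another position outside $A$.

\begin{lem}\label{lem:var}
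Let $(A_Q)$ be a finite family of sets such that no point lies in more than $\nu$ of them, and $\Pr(\mathbf Z_j\in A_Q)\le1/2$ for all $j$ and $Q$. If each $\bm\xi_Q$ is bounded and local to $A_Q$, then
\[
\Var\sum_Q\bm\xi_Q\le2\nu\sum_Q\Var\bm\xi_Q .
\]
\end{lem}

Partition $\cS$ into congruent cubes $Q$ of side $r\asymp M^{-1/(2d)}$. Choose the implied constant so large that $F_i(B(x,r))\ge2t_{i,l}$ for all $x\in\cS$, $i$ and $l$. There are $O(\sqrt M)$ cubes, each of probability $O(M^{-1/2})$. Let $Q^*$ be the union of $Q$ and the cubes that touch it. Lemma~\ref{lem:var} applies to the sets $Q^*$ with $\nu=3^d$.

Let $B_{i,l}(x)\subset B(x,r)$ be the ball centered at $x$ with $F_i$-probability $t_{i,l}$, and let $\bar v_{i,l}(x)$ be its volume. Put
\[
\bar f_{i,l}=\frac{t_{i,l}}{\bar v_{i,l}},\qquad
\bar L_l=\frac{\bar f_{1,l}}{\bar f_{2,l}},\qquad
\bar h=\sum_lw(l)g(\bar L_l),
\]
and define the centered count
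\[
\bm\Delta_{i,l}(x)=\frac{\#\{\text{points of reference sample $i$ in }B_{i,l}(x)\}}{k(l)}-1 .
\]

\begin{lem}\label{lem:lin}
There are deterministic functions $\alpha_{i,l}(x)$, and functions $\mathbf H(x),\mathbf R(x)$ of the reference samples that are local to $B(x,r)$ and symmetric in each sample, such that
\[
\mathbf h(x)\doteq\bar h(x)+\mathbf H(x),\qquad
\mathbf H(x)\doteq\bm\Lambda(x)+\mathbf R(x),\qquad
\bm\Lambda=\sum_{i,l}w(l)\alpha_{i,l}\bm\Delta_{i,l},
\]
with $\mathbf H(x)=\Ot(M^{-1/4})$ and $\mathbf R(x)=\Ot(e(x))$. Here $e(x)=M^{-3/8}$, except on a set of volume $\Ot(M^{-3/4})$ within distance $r$ of the boundary of $\cS$, where $e(x)=M^{-1/4}$.

The functions $\bar h$ and $\alpha_{i,l}$ are uniformly bounded. Locally uniformly in the interior of $\cS$, we have $\bar h\to g(L)$, $\alpha_{1,l}\to Lg'(L)$ and $\alpha_{2,l}\to-Lg'(L)$.
\end{lem}

Let $\hat{\mathbf F}$ be the empirical law of the evaluation points. These are independent of the reference samples, so by Minkowski's inequality the relations in Lemma~\ref{lem:lin} can be integrated against $\hat{\mathbf F}$ as well as $F_2$. This gives
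\begin{equation}\label{eq:dec}
\Gw\doteq\underbrace{\int\bar h\,d\hat{\mathbf F}+\int\bm\Lambda\,dF_2}_{\mathbf G_0}
+\int\mathbf R\,dF_2+\int\mathbf H\,d(\hat{\mathbf F}-F_2).
\end{equation}

The last two terms have variance $o(1/M)$. Conditioning on the reference samples shows that the last one has second moment $\Ot(M^{-1/2}/N)$. For the other, $\int_Q\mathbf R\,dF_2$ is local to $Q^*$ and is $\Ot(M^{-7/8})$, because
\begin{equation}\label{eq:e}
\int_Qe\,dF_2=\Ot\big(M^{-3/8}M^{-1/2}+M^{-1/4}M^{-3/4}\big)=\Ot(M^{-7/8}).
\end{equation}
Lemma~\ref{lem:var} then gives $\Var\int\mathbf R\,dF_2=\Ot(M^{1/2}M^{-7/4})=\Ot(M^{-5/4})$.

Up to a constant, $\mathbf G_0$ is a sum $\sum_j\phi_j(\mathbf Z_j)$ of independent variables. For an evaluation point, $\phi_j=\bar h/N$. For a point of reference sample $i$,
\begin{equation}\label{eq:phi}
\phi_j(z)=\sum_l\frac{w(l)}{k(l)}\int\alpha_{i,l}(x)\,1_{\{z\in B_{i,l}(x)\}}\,dF_2(x).
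\end{equation}
Only $x\in B(z,r)$ contribute to this integral, so every $\phi_j$ is $O(1/M)$. Hence $\Var\Gw=O(1/M)$. Also $\E\Gw=\int\bar h\,dF_2+o(1)\to G(f_1,f_2)$ by bounded convergence.

Under (a), the evaluation points alone give
\[
N\Var\mathbf G_0\ge\Var\bar h(\mathbf X_1)\to\Var g(L(\mathbf X_1))>0 .
\]
Each summand of $\mathbf G_0$ is thus uniformly small compared with its standard deviation, and Lindeberg's theorem applies. Since $\Var(\Gw-\mathbf G_0)=o(\Var\mathbf G_0)$, case (a) is proved.

If (b) holds and (a) fails, then $f_1=f_2$, and $\mathbf G_0$ need not dominate. Appendix~\ref{app:null} shows that the standard deviation is still at least $cM^{-3/4}$. This exceeds the contribution $\Ot(M^{-7/8})$ of any one cube to the remainder, which is enough for normality.

\subsection{Implications of the Proof}

The proof also identifies the variance. Fix an interior point $z$. The balls $B_{i,l}(x)$ with $|x-z|<r$ have volume $(1+o(1))t_{i,l}/f_i(z)$, so the set of $x$ contributing to the $l$th integral in Eq.~\ref{eq:phi} has $F_2$-probability $(1+o(1))t_{i,l}f_2(z)/f_i(z)$. Thus $M_1\phi_j\to g'(L)$ for the first reference sample and $M_2\phi_j\to-Lg'(L)$ for the second. By bounded convergence,
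\begin{equation}\label{eq:var}
\Var\Gw=\frac{\Var_{F_2}[g(L)]}{N}+\frac{\Var_{F_1}[g'(L)]}{M_1}+\frac{\Var_{F_2}[Lg'(L)]}{M_2}+o\!\left(\frac1M\right).
\end{equation}
This is the sample-splitting analogue of the variance in~\cite{BS}, and it does not depend on the weights. As in~\cite{MH}, the theorem centers the estimator at its mean. A confidence interval for $G(f_1,f_2)$ also requires control of the bias.

\section{Examples}

\subsection{Standard Divergences}

The two examples in~\cite{MH}, $g(s)=-\ln s$ and $g(s)=s^\alpha$ with $\alpha\ne0$, have $g'(1)\neq0$. The functions $(s-1)^2$, $(\sqrt s-1)^2$ and $s\ln s-s+1$ have $g''(1)>0$. For all of these, Theorem~\ref{thm:main} applies to every admissible pair of densities, including $f_1=f_2$.

\subsection{Two Counterexamples}\label{sec:counter}

Some nondegeneracy condition is necessary, even for convex $g$ and positive variance. Let $g$ vanish on $(0,2]$, with $g''$ a smooth, nonnegative, nonzero function supported in $[2,3]$. Then $0\le g(s)\le Cs$ and all derivatives of $g$ are bounded, so $g$ satisfies the assumptions of~\cite{MH}. Take $f_1=f_2$ uniform, $M_1=M_2$ and a single index $l$, so that $\bar L_l\equiv1$. By Eqs.~\ref{eq:good} and~\ref{eq:s} below and a union bound, all $N$ estimated ratios are less than $2$ with probability tending to one, and then $\Gw=0$. The variance is positive, because a ratio exceeds $3$ with positive probability. The standardized estimator therefore has an atom whose mass tends to one, and it has no normal limit.

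The criterion in~\cite[Lemma 3]{MH} asks only that the interchangeable summands and their squares have covariances $O(1/M)$. This is not sufficient when $N\asymp M$, which is another reason to avoid it. Add the same random term $\pm M^{-1/2}$, with a fair sign, to each of $N=M$ independent standard normal variables, and rescale to unit variance. The two covariances are $1/(M+1)$ and $0$, but the standardized sum is a fixed, non-normal mixture of two normal laws.

\section{Conclusion}

We derived the asymptotic normality of the ensemble estimator from a pointwise linearization and a variance inequality for local terms. The argument covers equal densities and gives the leading variance. It leaves out only the case where $g(L)$ is constant and $g'(1)=g''(1)=0$. The original statement can fail there, and we have not determined for which such $g$ it holds.

\appendix

\section{Assumptions}\label{app:ass}

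The parts of the assumptions of~\cite{MH} that we need are as follows.
\begin{itemize}
\item $(\mathcal A.0)$: The number of neighbors is proportional to $M_i^\beta$, here with $\beta=1/2$, and $M_2$ is a fixed fraction of $N+M_2$.
\item $(\mathcal A.1)$: $0<\epsilon_0\le f_i\le\epsilon_\infty<\infty$ on $\cS$.
\item $(\mathcal A.2)$: The partial derivatives of $f_i$ of order $d$ are continuous and bounded in the interior of $\cS$.
\item $(\mathcal A.3)$: $g$ has derivatives up to an order $\lambda>1/\beta$, hence at least three.
\item $(\mathcal A.5)(i)$: For $U=g$ and $U=g'''$, $\E\sup_{p_l<y<p_u}|U(y\mathbf P_2/\mathbf P_1)|<\infty$. Here $\mathbf P_1,\mathbf P_2$ are independent beta variables, and their parameters and the numbers $0<p_l<p_u$ depend on the sample sizes.
\end{itemize}
Integrating $(\mathcal A.2)$ along segments bounds the gradient of $f_i$. So $f_i$ is Lipschitz, after a harmless redefinition on the boundary.

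We use $(\mathcal A.5)(i)$ for just one choice of sample sizes. If $b_i$ is the density of $\mathbf P_i$, then $\mathbf P_2/\mathbf P_1$ has density $\int_0^1y\,b_1(y)b_2(\tau y)\,dy$ at $\tau$. For $\tau\le1$, restricting to $y\le1/2$ bounds this below by a constant times a power of $\tau$. The same holds for $\mathbf P_1/\mathbf P_2$. Hence, for some integer $p$ and all $s>0$, the event $s/p_u<\mathbf P_2/\mathbf P_1<s/p_l$ has probability at least $c\min(s,1/s)^p$. On this event the supremum in $(\mathcal A.5)(i)$ is at least $|U(s)|$. Therefore $|U(s)|\le C(s^p+s^{-p})$. This is the growth bound for $g$, and for $U=g'''$ it shows that $g''$ is locally Lipschitz.

\section{Proofs of Lemmas~\ref{lem:var} and~\ref{lem:lin}}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Fix $j$ and the earlier points $\mathbf Z_{<j}$. The function $z\mapsto\E[\bm\xi_Q\mid\mathbf Z_{<j},\mathbf Z_j=z]$ is constant outside $A_Q$. Subtract this constant to obtain a function $\mathbf a_{j,Q}$ that vanishes outside $A_Q$. Let $\|\cdot\|$ and $V_j$ denote the $L^2$ norm and the variance under the law of $\mathbf Z_j$. Since $\Pr(\mathbf Z_j\in A_Q)\le1/2$, Cauchy--Schwarz bounds the squared mean of $\mathbf a_{j,Q}$ by $\|\mathbf a_{j,Q}\|^2/2$. Thus
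\begin{equation}\label{eq:a}
\|\mathbf a_{j,Q}\|^2\le2V_j(\mathbf a_{j,Q}).
\end{equation}
At most $\nu$ of these functions are nonzero at any point, so
\[
V_j\Big(\sum_Q\mathbf a_{j,Q}\Big)\le\Big\|\sum_Q\mathbf a_{j,Q}\Big\|^2\le\nu\sum_Q\|\mathbf a_{j,Q}\|^2\le2\nu\sum_QV_j(\mathbf a_{j,Q}).
\]
Take expectations and sum over $j$. By the orthogonality of martingale increments, the left side becomes $\Var\sum_Q\bm\xi_Q$ and the right side becomes $2\nu\sum_Q\Var\bm\xi_Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Fix $x\in\cS$ and put $\eta=M^{-1/4}\log^2M$. We drop the indices $i,l$ when possible.

\emph{Step 1: from the $k$th neighbor to a count.}
The map $z\mapsto F_i(B(x,|z-x|))$ turns reference sample $i$ into $M_i$ independent uniform variables on $[0,1]$. Their $k$th smallest value $\mathbf U$ is the probability of the $k$-nn ball, and $k(1+\bm\Delta)$ of them lie in $[0,t]$. Outside an event of probability $O(e^{-c\log^2M})$, every interval $I\subset[0,1]$ contains
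\[
M_i|I|+O\big(\sqrt{M_i|I|}\,\log M+\log^2M\big)
\]
of these variables. For endpoints in $\mathbb Z/M_i$ this is Bernstein's inequality and a union bound, and other intervals follow by monotonicity. Apply this first to $[0,\mathbf U]$, which contains $k$ variables, and then to the interval between $\mathbf U$ and $t$, which contains $k|\bm\Delta|$. We obtain
\begin{equation}\label{eq:good}
|\mathbf U/t-1|\le\eta,\qquad|\mathbf U/t-1+\bm\Delta|\le\eta^{3/2}.
\end{equation}
Let $\mathcal G_i$ be the event that Eq.~\ref{eq:good} holds for sample $i$ and all $l$. Then $\Pr(\mathcal G_i^c)=O(e^{-c\log^2M})$. Since $\mathcal G_i$ forces $\mathbf U<2t$, the event $\mathcal G_i$ and the values of $\hat{\mathbf f}_{i,l}(x)$ on it are determined by the points of sample $i$ in $B(x,r)$.

\emph{Step 2: from probability to volume.}
Extend $f_i$ by zero, and let $\tilde f(v)$ be its mean over the sphere centered at $x$ that encloses volume $v$. This is the derivative of the probability of the ball with respect to its volume. For radii up to $r$, a full orthant of the sphere lies in $\cS$. So $\tilde f$ and $\bar f$ lie in $[2^{-d}\epsilon_0,\epsilon_\infty]$. In particular, the balls with probability in $[(1-\eta)t,(1+\eta)t]$ have volumes and radii that agree up to a factor $1+O(\eta)$. Let $\omega(x)$ be the oscillation of $\tilde f$ over these balls.

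Take two such radii $\rho<\rho'$ and a unit vector $\theta$. The values of $f_i$ at $x+\rho\theta$ and $x+\rho'\theta$ differ by $O(\eta)$, unless the segment between these points meets a face of $\cS$. Meeting a given face confines one coordinate of $\theta$ to an interval of length $O(\eta)$. If $d\ge2$, a coordinate of a uniform unit vector has density $O((1-u^2)^{-1/2})$. Such directions then have probability $O(\sqrt\eta)$, and $\omega(x)=O(\sqrt\eta)$. If $d=1$, meeting a face requires $F_i([a,2x-a])$ or $F_i([2x-b,b])$ to be within $\eta t$ of $t$. This confines $x$ to a set of length $O(\eta t)$ within distance $r$ of the endpoints, and there we use $\omega(x)\le\epsilon_\infty$. Taking the union of these sets over $i,l$ as the exceptional set, we have $\eta\,\omega(x)=\Ot(e(x))$ in every dimension.

On $\mathcal G_i$ we have $\mathbf U-t=\int_{\bar v}^{\hat{\mathbf v}}\tilde f(v)\,dv$. With the bounded factor $\kappa=\bar f/\tilde f(\bar v)$, this gives $\hat{\mathbf v}/\bar v-1=\kappa(\mathbf U/t-1)+O(\eta\,\omega)$. Define $\mathbf s=\log(\hat{\mathbf f}/\bar f)=-\log(\hat{\mathbf v}/\bar v)$ on $\mathcal G_i$, and $\mathbf s=0$ otherwise. By Eq.~\ref{eq:good},
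\begin{equation}\label{eq:s}
\mathbf s_{i,l}=O(\eta),\qquad\text{and on }\mathcal G_i,\quad
\mathbf s_{i,l}=\kappa_{i,l}\bm\Delta_{i,l}+\Ot(e(x)).
\end{equation}

\emph{Step 3: expanding $g$.}
Put $\gamma_l(s)=g(\bar L_l(x)e^s)$, $\alpha_{1,l}=\gamma_l'(0)\kappa_{1,l}$ and $\alpha_{2,l}=-\gamma_l'(0)\kappa_{2,l}$. Define
\[
\mathbf H=\sum_lw(l)\big[\gamma_l(\mathbf s_{1,l}-\mathbf s_{2,l})-\gamma_l(0)\big],\qquad
\mathbf R=(\mathbf H-\bm\Lambda)\,1_{\mathcal G_1\cap\mathcal G_2}.
\]
Both are local and symmetric. The values $\bar L_l(x)$ stay in a compact subset of $(0,\infty)$, so Taylor's formula and Eq.~\ref{eq:s} give the stated bounds. The stated limits hold because $\bar f_{i,l}\to f_i$ and $\kappa_{i,l}\to1$ locally uniformly in the interior.

On $\mathcal G_1\cap\mathcal G_2$ we have exactly $\mathbf h=\bar h+\mathbf H$ and $\mathbf H=\bm\Lambda+\mathbf R$. By Cauchy--Schwarz and the bound on $\Pr(\mathcal G_i^c)$, it remains to check that all terms have fourth moments bounded by a power of $M$. This is clear except for $\mathbf h$. Since $F_i(B(x,\rho))\asymp\rho^d$ for $\rho$ up to the diameter of $\cS$, we have $\hat{\mathbf f}\asymp t/\mathbf U$. Hence $|\mathbf h|\le C\sum_{i,l}\mathbf U_{i,l}^{-p}$. Finally $\mathbf U$ is $\mathrm{Beta}(k,M_i-k+1)$, so $\E\mathbf U^{-4p}\le M_i^{4p}$ once $k>4p$.
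\end{proof}

\section{Proof of Theorem~\ref{thm:main} for Equal Densities}\label{app:null}

Suppose that (b) holds and (a) fails. If $f_1\ne f_2$, the continuous function $L$ takes values on both sides of $1$. Then $g$ is constant near $1$, contrary to (b). So $L\equiv1$. We need two more lemmas.

\begin{lem}\label{lem:clt}
Let $\mathbf W=\sum_j\phi_j(\mathbf Z_j)+\sum_Q\bm\xi_Q$, where each $\bm\xi_Q$ is local to $Q^*$ and symmetric in each of the three samples. Suppose that $|\phi_j|,|\bm\xi_Q|\le\delta$ and $\delta^2\log M=o(\sigma^2)$, where $\sigma^2=\Var\mathbf W$. Then $(\mathbf W-\E\mathbf W)/\sigma$ converges in distribution to a standard normal variable.
\end{lem}

\begin{proof}
By the martingale central limit theorem~\cite[Corollary 3.1 and the accompanying remarks]{HH}, it suffices that the increments of the martingale $\E[\mathbf W\mid\mathbf Z_{\le j}]$ be uniformly $o(\sigma)$ and that their conditional variances $\mathbf V_j$ satisfy $\sum_j\mathbf V_j/\sigma^2\to1$ in probability.

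We use the notation of the proof of Lemma~\ref{lem:var}, with $A_Q=Q^*$ and $\langle\cdot,\cdot\rangle$ the inner product for $\|\cdot\|$. Let $\mathbf u_j=\phi_j+\sum_Q\mathbf a_{j,Q}$, shifted by a deterministic constant so that $\E\langle\mathbf u_j,1\rangle=0$. The $j$th increment is $\mathbf u_j(\mathbf Z_j)-\langle\mathbf u_j,1\rangle$. It is $O(\delta)$, because at most $3^d$ of the $\mathbf a_{j,Q}$ are nonzero at any point. Its conditional variance is $\mathbf V_j=\|\mathbf u_j\|^2-\langle\mathbf u_j,1\rangle^2$.

Let $n_j$ be the number of points of index at least $j$ in the same sample as $\mathbf Z_j$, so that $\sum_j1/n_j=O(\log M)$. Given $\mathbf Z_{<j}$, the centered projections of $\bm\xi_Q$ onto these $n_j$ points are orthogonal, and by symmetry each has variance $V_j(\mathbf a_{j,Q})$. Bessel's inequality gives $V_j(\mathbf a_{j,Q})\le\delta^2/n_j$. By Eq.~\ref{eq:a}, the functions $\mathbf b_Q=\mathbf a_{j,Q}-\E\mathbf a_{j,Q}$ satisfy $\|\mathbf b_Q\|^2\le8\delta^2/n_j$. They vanish outside $Q^*$, and $\mathbf u_j=\bar u_j+\sum_Q\mathbf b_Q$ with $\bar u_j=\E\mathbf u_j$. Hence
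\[
\langle\mathbf u_j,1\rangle=\sum_Q\langle\mathbf b_Q,1\rangle,\qquad
\|\mathbf u_j\|^2=\|\bar u_j\|^2+\sum_Q\langle\mathbf b_Q,\mathbf u_j+\bar u_j\rangle .
\]
In both sums, the term indexed by $Q$ is local to the union of the cubes within three steps of $Q$. Apply Lemma~\ref{lem:var} with $\nu=7^d$, and then Cauchy--Schwarz on each $Q^*$. Since $\|\bar u_j\|^2\le\E\|\mathbf u_j\|^2$, we get
\[
\E\langle\mathbf u_j,1\rangle^2\le\frac{C\delta^2}{n_j},\qquad
\Var\|\mathbf u_j\|^2\le\frac{C\delta^2}{n_j}\E\|\mathbf u_j\|^2
\le\frac{C\delta^2}{n_j}\Big(\E\mathbf V_j+\frac{C\delta^2}{n_j}\Big).
\]
As $\sum_j\E\mathbf V_j=\sigma^2$, summing over $j$ and using Cauchy--Schwarz gives
\[
\E\Big|\sum_j\mathbf V_j-\sigma^2\Big|\le C\delta\sigma\sqrt{\log M}+C\delta^2\log M=o(\sigma^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:low}
If $f_1=f_2$ and (b) holds, then $\Var\Gw\ge cM^{-3/2}$.
\end{lem}

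\begin{proof}
Expanding the variance of the average gives
\[
\Var\Gw=\frac1N\Var\mathbf h(\mathbf X_1)+\Big(1-\frac1N\Big)\Var\int\mathbf h\,dF_2 .
\]

Suppose first that $g'(1)\ne0$, and fix an interior point $x$. Up to a constant, the first reference sample contributes $\sum_j\psi(\mathbf Y_j)$ to $\bm\Lambda(x)$, where $\psi=\sum_lw(l)\alpha_{1,l}(x)1_{B_{1,l}(x)}/k(l)$. We have $M_1\E\psi(\mathbf Y_1)\to g'(1)$, and $\psi$ vanishes outside a set of probability $O(M^{-1/2})$. Cauchy--Schwarz gives $\E\psi(\mathbf Y_1)^2\ge cM^{-3/2}$, so $\Var\bm\Lambda(x)\ge cM^{-1/2}$ for large $M$. Since $\mathbf R(x)=o(M^{-1/4})$, the same bound holds for $\mathbf h(x)$. By Fatou's lemma, $\Var\mathbf h(\mathbf X_1)\ge\int\Var\mathbf h(x)\,dF_2(x)\ge cM^{-1/2}$, which suffices.

Now suppose that $g'(1)=0\ne g''(1)$. Since $\gamma_l''$ is Lipschitz near zero,
\[
\gamma_l(s-s')=\gamma_l(s)+\gamma_l(-s')-\gamma_l(0)-\gamma_l''(0)ss'+O(\eta^3)
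\qquad\text{for }s,s'=O(\eta).
\]
Insert Eq.~\ref{eq:s}, restrict the error to $\mathcal G_1\cap\mathcal G_2$ as before, and integrate. This gives
\[
\int\mathbf h\,dF_2\doteq\mathbf J_1+\mathbf J_2-\mathbf T+\int\mathbf R'\,dF_2,\qquad
\mathbf T=\int\sum_lw(l)c_l\,\bm\Delta_{1,l}\bm\Delta_{2,l}\,dF_2 .
\]
Here $\mathbf J_i$ depends only on reference sample $i$, and $c_l=\gamma_l''(0)\kappa_{1,l}\kappa_{2,l}$ tends boundedly to $g''(1)$ in the interior. The error $\mathbf R'(x)$ is local to $B(x,r)$ and is $\Ot(M^{-1/4}e(x))$. By Eq.~\ref{eq:e} and Lemma~\ref{lem:var}, its integral has variance $\Ot(M^{-7/4})$. The variable $\mathbf T$ has mean zero given either reference sample, so it is uncorrelated with $\mathbf J_1+\mathbf J_2$. It therefore suffices to show that $\E\mathbf T^2\ge cM^{-3/2}$.

Define
\[
K(y,z)=\int\sum_l\frac{w(l)c_l(x)}{k(l)^2}\,1_{\{y\in B_{1,l}(x),\,z\in B_{2,l}(x)\}}\,dF_2(x),
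\]
and write $\mathbf K=K(\mathbf Y_1,\mathbf X_{N+1})$. Then $\mathbf T$ is a sum of $M_1M_2$ uncorrelated copies of
\[
\mathbf K^\circ=\mathbf K-\E[\mathbf K\mid\mathbf Y_1]-\E[\mathbf K\mid\mathbf X_{N+1}]+\E\mathbf K .
\]
We have $|K(y,z)|\le CM^{-3/2}1_{\{|y-z|\le2r\}}$, so $\mathbf K^\circ-\mathbf K=O(M^{-2})$. On the other hand, $M_1M_2\E\mathbf K\to g''(1)$, and $\mathbf K$ vanishes outside an event of probability $O(M^{-1/2})$. Cauchy--Schwarz gives $\E\mathbf K^2\ge cM^{-7/2}$. The same bound follows for $\mathbf K^\circ$, and so $\E\mathbf T^2\ge cM^{-3/2}$.
\end{proof}

To finish, let $\bm\zeta_Q=\int_Q\mathbf H\,d(\hat{\mathbf F}-F_2)$. Given the reference samples, this is an average of $N$ independent centered terms, each of size $\Ot(M^{-1/4})$ and variance $\Ot(M^{-1})$. Bernstein's inequality gives $\Pr(|\bm\zeta_Q|>M^{-7/8})=O(e^{-M^{1/5}})$. Put
\[
\bm\xi_Q=\int_Q\mathbf R\,dF_2+\bm\zeta_Q\,1_{\{|\bm\zeta_Q|\le M^{-7/8}\}} .
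\]
By Eq.~\ref{eq:dec}, $\Gw\doteq\mathbf G_0+\sum_Q\bm\xi_Q$. Up to a constant, the right side has the form in Lemma~\ref{lem:clt} with $\delta=\Ot(M^{-7/8})$. By Lemma~\ref{lem:low}, its variance is at least $cM^{-3/2}$ and is asymptotic to $\Var\Gw$. Since $\delta^2\log M=\Ot(M^{-7/4})$, Lemma~\ref{lem:clt} applies. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
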